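\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{fct}[thm]{Facts}

\newcommand{\Mod}[1]{{}_{#1}\mathrm{Mod}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}

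\begin{document}

\title{The $Q$-shaped derived category over an arbitrary base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J{\o}rgensen constructed two model structures on $Q$-shaped diagrams of modules over a $\Bbbk$-algebra. For $\Bbbk$ noetherian and hereditary, they showed that (co)homology in one degree detects the trivial objects, and in two degrees the weak equivalences. We construct such model structures over every commutative ring, and we determine the exact range of the (co)homological description among noetherian rings. It holds for all shapes if and only if $\Bbbk$ is regular. If $\Bbbk$ is regular of dimension $d$, then the least sufficient number of consecutive degrees is $\max\{1,d-1\}$ for objects and $\max\{2,d\}$ for morphisms. These numbers suffice over every commutative ring of weak global dimension $d$.
\end{abstract}

\maketitle

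\section{Introduction}

Let $\Bbbk$ be a nonzero commutative ring, $A$ a $\Bbbk$-algebra, and $Q$ a small $\Bbbk$-linear category. Write $\Mod{Q,A}$ for the category of $\Bbbk$-linear functors from $Q$ to left $A$-modules. Chain complexes, $N$-complexes, and differential modules all arise in this way. Holm and J{\o}rgensen \cite{HJ} extended the homotopy theory of chain complexes to $\Mod{Q,A}$ when $Q$ is Hom-finite and locally bounded, has a Serre functor, and satisfies a retraction condition.

Their main result has two halves. The first, \cite[Thm.~6.1]{HJ}, gives a projective and an injective model structure with a common class of trivial objects. It requires that $\Bbbk$ be Gorenstein and that $A$ have finite projective dimension over $\Bbbk$. The second, \cite[Thms.~7.1 and 7.2]{HJ}, concerns those $Q$ which also have a nilpotent pseudo-radical. We call them \emph{shapes} (Setup~\ref{setup}). A shape has cohomology functors $\HH^i$ and homology functors $\HH_i$. If $\Bbbk$ is noetherian and hereditary, then either family detects trivial objects in degree $1$ and weak equivalences in degrees $1$ and $2$.

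This paper determines how the result depends on $\Bbbk$. A \emph{lattice} is a $Q$-module whose values are finitely generated projective over $\Bbbk$ and almost all zero. We call $X\in\Mod{Q,A}$ \emph{exact} if $\Ext^1_Q(L,X)=0$ for every lattice $L$, and we write $\EE$ for the class of exact objects. This is the class used in \cite{HJ} whenever $\Bbbk$ is noetherian of finite global dimension (Proposition~\ref{agree}). With this definition the first half needs no hypothesis on $\Bbbk$ or $A$, and no retraction condition.

\begin{thmA}
Let $\Bbbk$ be any commutative ring and $A$ any $\Bbbk$-algebra. Let $Q$ be Hom-finite and locally bounded with a Serre functor. Then $\Mod{Q,A}$ has two hereditary abelian model structures whose cofibrant, trivial, and fibrant objects are
\[
({}^\perp\EE,\ \EE,\ \Mod{Q,A})\qquad\text{and}\qquad(\Mod{Q,A},\ \EE,\ \EE^\perp).
\]
They have the same weak equivalences, and the cotorsion pair $(\EE,\EE^\perp)$ is perfect. The homotopy category $\mathcal D_Q(A)$ is equivalent to the stable category of each of the Frobenius categories ${}^\perp\EE$ and $\EE^\perp$.
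\end{thmA}

Theorem~A follows from standard arguments, given in Section~\ref{sec:model}. Our main results concern the second half. In Section~\ref{sec:cohomology} we prove the following.

\begin{thmB}
Let $m,n\geqslant1$, let $\Bbbk$ have weak global dimension at most $n+1$, let $Q$ be a shape over $\Bbbk$, and let $A$ be any $\Bbbk$-algebra. For an object $X$ of $\Mod{Q,A}$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is exact.
\item[(ii)] $\HH^i(X)=0$ for $m\leqslant i<m+n$.
\item[(iii)] $\HH_i(X)=0$ for $m\leqslant i<m+n$.
\end{itemize}
For a morphism $\varphi$ of $\Mod{Q,A}$ the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi$ is a weak equivalence.
\item[(ii)] $\HH^i(\varphi)$ is surjective and $\HH^{i+1}(\varphi)$ is injective for $m\leqslant i<m+n$.
\item[(iii)] $\HH_i(\varphi)$ is injective and $\HH_{i+1}(\varphi)$ is surjective for $m\leqslant i<m+n$.
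\end{itemize}
\end{thmB}

For $m=n=1$ this extends \cite[Thms.~7.1 and 7.2]{HJ} to all rings of weak global dimension at most two, such as $\mathbb Z[t]$ and arbitrary valuation domains. The next theorem shows that the number of degrees is optimal for every individual noetherian ring. Here and in Theorem~D, each condition after (i) is asserted for all shapes $Q$ over $\Bbbk$, all $\Bbbk$-algebras $A$, and all objects $X$ and morphisms $\varphi$ of $\Mod{Q,A}$.

\begin{thmC}
For a noetherian ring $\Bbbk$ and $n\geqslant1$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Bbbk$ has global dimension at most $n+1$.
\item[(ii)] If $\HH^i(X)=0$ for $1\leqslant i\leqslant n$, then $X$ is exact.
\item[(iii)] If $\HH^i(X)=0$ for $1\leqslant i\leqslant n$, then $\HH^i(X)=0$ for all $i>0$.
\item[(iv)] If $\HH^i(\varphi)$ is bijective for $1\leqslant i\leqslant n+1$, then $\varphi$ is a weak equivalence.
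\item[(v)] If $\HH^i(\varphi)$ is bijective for $1\leqslant i\leqslant n+1$, then it is bijective for all $i>0$.
\end{itemize}
\end{thmC}

Thus the criteria of \cite[Thms.~7.1 and 7.2]{HJ} hold precisely up to dimension two. The formulation in \cite[Thm.~D]{HJ} uses all positive degrees, and it characterizes regularity.

\begin{thmD}
For a noetherian ring $\Bbbk$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Bbbk$ is regular, possibly of infinite Krull dimension.
\item[(ii)] $X$ is exact $\Leftrightarrow$ $\HH^{>0}(X)=0$ $\Leftrightarrow$ $\HH_{>0}(X)=0$. Likewise, $\varphi$ is a weak equivalence $\Leftrightarrow$ $\HH^{>0}(\varphi)$ is bijective $\Leftrightarrow$ $\HH_{>0}(\varphi)$ is bijective.
\item[(iii)] If $\HH^{>0}(X)=0$, then $\HH_1(X)=0$.
\end{itemize}
\end{thmD}

Conditions (iii) and (v) of Theorem~C and condition (iii) of Theorem~D do not mention $\EE$. So no other choice of trivial objects can improve these results. The lower bounds come from two constructions. Section~\ref{sec:regular} treats regular rings, using the even Clifford algebra of the square of a linear form. Section~\ref{sec:singular} treats singular rings, using a nontrivial Koszul cycle. For rings that are not noetherian we make no claim of optimality.

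\medskip

We close with some comments on earlier work. The conditions on $Q$ go back to Dell'Ambrogio, Stevenson, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{DSS}. The theory has since been developed in several directions, including compact objects \cite{HJ2}, differential graded models \cite{Jasso}, relative exact structures \cite{SV}, and flat model structures \cite{DLLM}. Closest to Theorem~A is \cite[Thm.~A]{DLLM}, which builds flat model structures from a set of test objects over any commutative ring. When $Q$-shaped derived categories are treated in \cite[Setup~6.1]{DLLM} and \cite[Setup~4.1]{SV}, the base ring is again noetherian and hereditary. We know of no earlier form of Theorems~C and~D.

The classical prototype of a criterion using finitely many consecutive degrees is the Nakayama--Rim theorem for finite groups \cite{Rim}. Our Lemma~\ref{socle} adapts the argument of \cite[Thm.~7.29]{HJ}. Even Clifford algebras of degenerate forms and their odd bimodules are familiar from \cite{Kuz}. In Section~\ref{sec:singular}, the twisted Koszul differential comes from the theory of matrix factorizations \cite{Eis}. The use of a parameter of infinite order to confine $\Ext$ to finitely many degrees is borrowed from Schulz \cite{Schulz} and Jorgensen and \c{S}ega \cite{JS}.

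\section{Preliminaries and Notation}

Unadorned tensor products are over $\Bbbk$. We set $(-)^*=\Hom_\Bbbk(-,\Bbbk)$ and $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Objects of $\Mod{Q}=\Mod{Q,\Bbbk}$ are called \emph{$Q$-modules}, and the forgetful functor $\Mod{Q,A}\to\Mod{Q}$ is suppressed. Evaluation at $q\in Q$ has the left and right adjoints
\[
F_q(M)=Q(q,-)\otimes M,\qquad G_q(M)=\Hom_\Bbbk(Q(-,q),M).
\]

\begin{stp}\label{setup}
We consider four conditions on $Q$.
\begin{itemize}
\item[(S1)] Each $Q(p,q)$ is a finitely generated projective $\Bbbk$-module.
\item[(S2)] For each $q$, both $Q(p,q)$ and $Q(q,p)$ vanish for almost all $p$.
\item[(S3)] There are a $\Bbbk$-linear autoequivalence $\mathbb S$ and a natural isomorphism $Q(p,q)\cong Q(q,\mathbb Sp)^*$.
\item[(S4)] $Q$ is equipped with a nilpotent ideal $\rr$ such that $\rr(p,q)=Q(p,q)$ for $p\ne q$ and the unit map $\Bbbk\to Q(q,q)/\rr(q,q)$ is bijective for all $q$.
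\end{itemize}
The first three are the hypotheses of Theorem~A. The fourth is the Strong Retraction Property of \cite[Dfn.~7.3]{HJ} with nilpotent pseudo-radical. A \emph{shape} is a category satisfying all four. Each condition passes to $Q^{\mathrm{op}}$, the third in the presence of the first.
\end{stp}

\begin{dfn}
A \emph{test complex} is a $\mathbb Z$-indexed complex $T$ of finitely generated projective $Q$-modules such that each complex of $\Bbbk$-modules $T(q)$ is contractible.
\end{dfn}

\begin{lem}\label{test}
Assume \textup{(S1)--(S3)}.
\begin{itemize}
\item[(a)] Every lattice has a resolution by finitely generated projective $Q$-modules, and every such resolution extends to a test complex. An object $X$ is exact if and only if $\Hom_Q(T,X)$ is acyclic for all test complexes $T$.
\item[(b)] All $F_q(M)$ and $G_q(M)$ are exact. So are all projective and all injective objects of $\Mod{Q,A}$.
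\item[(c)] The assignment $T\mapsto T^\vee$, where $T^\vee(q)=\Hom_Q(T,Q(q,-))$, is a duality between test complexes over $Q$ and over $Q^{\mathrm{op}}$. A $Q$-module $X$ is exact if and only if the $Q^{\mathrm{op}}$-module $X^+$ is exact.
\end{itemize}
\end{lem}

\begin{proof}
(a): Finitely generated projective $Q$-modules are lattices. A lattice $L$ is a quotient of the finitely generated projective module $\bigoplus_qF_q(L(q))$. An epimorphism of lattices splits objectwise, so its kernel is a lattice. This gives resolutions. Resolving the $Q^{\mathrm{op}}$-lattice $L^*$ and dualizing gives a coresolution of $L$, whose terms are finitely generated projective by (S3). Splice the two. The cycles of a test complex are lattices, so the groups $\mathrm H^i\Hom_Q(T,X)$ are precisely the groups $\Ext^1_Q(L,X)$ with $L$ a lattice.

(b): The complex $\Hom_Q(T,G_q(M))=\Hom_\Bbbk(T(q),M)$ is acyclic, and $F_q\cong G_{\mathbb Sq}$ by (S1) and (S3). The functor $\Hom_Q(T,-)$ preserves products and coproducts. Projective objects are summands of coproducts of objects $F_q(M)$, and injective objects are summands of products of objects $G_q(M)$.

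(c): The functor $(-)^\vee$ is a duality on finitely generated projective modules, and $T^\vee(q)\cong T(\mathbb Sq)^*$. Moreover $\Hom_Q(T,X)\cong T^\vee\otimes_QX$, whence $\Hom_Q(T,X)^+\cong\Hom_{Q^{\mathrm{op}}}(T^\vee,X^+)$.
\end{proof}

\begin{prp}\label{agree}
Assume \textup{(S1)--(S3)}, and let $\Bbbk$ be noetherian of finite global dimension $d$. Then $X$ is exact if and only if it has finite injective dimension as a $Q$-module. Hence $\EE$ is the class in \cite[Dfn.~4.1]{HJ}.
\end{prp}

\begin{proof}
A finitely generated $Q$-module $M$ has a lattice as a $d$th syzygy. If $X$ is exact, then $\Ext_Q^{d+1}(M,X)=0$, so $X$ has injective dimension at most $d$ by Baer's criterion. Conversely, Lemma~\ref{test} shows that injective $Q$-modules are exact and that kernels of epimorphisms between exact objects are exact.
\end{proof}

Orthogonal classes are taken with respect to $\Ext^1$. A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. A cotorsion pair $(\mathcal F,\mathcal G)$ is \emph{perfect} if all objects have $\mathcal F$-covers and $\mathcal G$-envelopes.

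\begin{fct}\label{facts}
The following hold in $\Mod{Q,A}$ for arbitrary $Q$ and $A$.
\begin{itemize}
\item[(a)] For a set $\mathcal S$ of objects, the cotorsion pair $({}^\perp(\mathcal S^\perp),\mathcal S^\perp)$ is complete \cite[Cor.~2.15]{SS}.
\item[(b)] Suppose that $\mathcal F$ contains the projectives and is closed under extensions, coproducts, pure subobjects, and pure quotients. Then $(\mathcal F,\mathcal F^\perp)$ is a complete and perfect cotorsion pair \cite[Thms.~A.3 and 5.8]{HJ}.
\item[(c)] Suppose that $\WW$ is thick and that $(\mathcal C\cap\WW,\mathcal F)$ and $(\mathcal C,\WW\cap\mathcal F)$ are complete cotorsion pairs. Then $\mathcal C,\WW,\mathcal F$ are the cofibrant, trivial, and fibrant objects of an abelian model structure. A monomorphism (epimorphism) is a weak equivalence exactly when its cokernel (kernel) is in $\WW$ \cite[Thm.~2.2 and Lem.~5.8]{Hovey}. If both pairs are hereditary, then $\mathcal C\cap\mathcal F$ is a Frobenius category whose stable category is the homotopy category \cite[Prop.~4.2 and Thm.~4.3]{Gil}.
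\end{itemize}
\end{fct}

\section{The Projective and Injective Model Structures}\label{sec:model}

The next theorem makes no assumption on $Q$.

\begin{thm}\label{model}
Let $\mathcal T$ be a set of complexes of finitely generated projective $Q$-modules. Let $\WW$ consist of those $X\in\Mod{Q,A}$ with $\Hom_Q(T,X)$ acyclic for all $T\in\mathcal T$. If $\WW$ contains the projective and the injective objects, then the conclusions of Theorem~A hold with $\WW$ in place of $\EE$. The weak equivalences are the morphisms $\varphi$ such that $\Hom_Q(T,\varphi)$ is a quasi-isomorphism for all $T\in\mathcal T$.
\end{thm}

\begin{proof}
The functor $\Hom_Q(T,-)=\Hom_{Q,A}(T\otimes A,-)$ is exact and preserves colimits. Hence $\WW$ is thick and closed under coproducts. A pure exact sequence is a direct limit of split ones, so each $\mathrm H^i\Hom_Q(T,-)$ takes it to a short exact sequence. Thus \ref{facts}(b) applies, and $(\WW,\WW^\perp)$ is a complete and perfect cotorsion pair.

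As $\WW$ contains the injectives, each complex of projectives $T\otimes A$ is acyclic. So $\WW=\mathcal S^\perp$, where $\mathcal S$ is the set of cycles of these complexes. By \ref{facts}(a), $({}^\perp\WW,\WW)$ is a complete cotorsion pair. Both pairs are hereditary because $\WW$ is thick.

If $X\in{}^\perp\WW\cap\WW$, then an epimorphism from a projective object onto $X$ has its kernel in $\WW$ and therefore splits. So ${}^\perp\WW\cap\WW$ consists of the projectives. Dually, $\WW\cap\WW^\perp$ consists of the injectives. Now \ref{facts}(c) gives both model structures and the descriptions of the homotopy category.

Given $\varphi\colon X\to Y$, choose an epimorphism $\pi\colon P\to Y$ with $P$ projective and form
\begin{equation}\label{fibre}
0\longrightarrow Z_\varphi\longrightarrow X\oplus P\xrightarrow{\ (\varphi\ \pi)\ }Y\longrightarrow0.
\end{equation}
In either model structure $X\to X\oplus P$ is a weak equivalence. So $\varphi$ is one if and only if $Z_\varphi\in\WW$, that is, if and only if every $\Hom_Q(T,\varphi)$ is a quasi-isomorphism.
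\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\mathcal T$ represent the isomorphism classes of test complexes, and combine Lemma~\ref{test} with Theorem~\ref{model}.
\end{proof}

\begin{rmk}
For the shape of chain complexes, the lattices are the bounded complexes of finitely generated projective $\Bbbk$-modules. So $\EE$ consists of the acyclic complexes, and $\mathcal D_Q(A)=\mathcal D(A)$ for all $\Bbbk$ and $A$. Over a singular Gorenstein ring the trivial class of \cite[Thm.~6.1]{HJ} is smaller than $\EE$. It is the case of Theorem~\ref{model} in which $\mathcal T$ consists of complete resolutions of the finitely generated Gorenstein projective $Q$-modules.
\end{rmk}

\section{(Co)homology}\label{sec:cohomology}

In this section $Q$ is a shape. The \emph{stalks} $S\langle q\rangle=Q(q,-)/\rr(q,-)$ and $S\{q\}=Q(-,q)/\rr(-,q)$ are lattices, with value $\Bbbk$ at $q$ and $0$ elsewhere. Following \cite[Dfn.~7.11]{HJ}, set
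\[
\HH^i_{[q]}(X)=\Ext^i_Q(S\langle q\rangle,X),\qquad \HH_i^{[q]}(X)=\Tor_i^Q(S\{q\},X).
\]
We abbreviate $\HH^i=\prod_q\HH^i_{[q]}$ and $\HH_i=\bigoplus_q\HH_i^{[q]}$. Note that $\HH^0_{[q]}(X)=\{x\in X(q)\mid\rr x=0\}$ and $\HH_0^{[q]}(X)=(X/\rr X)(q)$. Since $\rr$ is nilpotent,
\begin{equation}\label{nak}
X\neq0\quad\Longrightarrow\quad \HH^0(X)\ne0\ \text{ and }\ \HH_0(X)\ne0.
\end{equation}

\begin{rmk}\label{easy}
By Lemma~\ref{test}(a,c), for $i>0$ each of the functors $\HH^i_{[q]}$ and $\HH_i^{[q]}$ has the form $\mathrm H^j\Hom_Q(T,-)$ for a test complex $T$. Over any $\Bbbk$, these functors therefore vanish on exact objects and invert weak equivalences.
\end{rmk}

The next lemma also holds over any $\Bbbk$.

\begin{lem}\label{socle}
Let $X$ be a $Q$-module with $\HH^1(X)=0$. If $\HH^0_{[q]}(X)$ is a pure $\Bbbk$-submodule of $X(q)$ for every $q$, then $X$ is exact.
\end{lem}

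\begin{proof}
For finitely generated projective $P$ we have $\Hom_Q(P,X^{++})\cong\Hom_Q(P,X)^{++}$. So $(-)^{++}$ commutes with each $\HH^i_{[q]}$, and it preserves and reflects exact objects. It also turns pure monomorphisms into split ones. We may thus assume that each inclusion of $K_q=\HH^0_{[q]}(X)$ in $X(q)$ has a $\Bbbk$-linear retraction.

The retractions are adjoint to a morphism $\psi\colon X\to G=\prod_qG_q(K_q)$. Since $\HH^0_{[p]}(G_q(K_q))=\Hom_\Bbbk(S\langle p\rangle(q),K_q)$, the map $\HH^0(\psi)$ is bijective. Hence $\HH^0(\Ker\psi)=0$, and $\psi$ is monic by \eqref{nak}. The exact sequence
\[
\HH^0(X)\xrightarrow{\ \cong\ }\HH^0(G)\longrightarrow\HH^0(\Cok\psi)\longrightarrow\HH^1(X)=0
\]
and \eqref{nak} give $\Cok\psi=0$. So $X\cong G$, which is exact.
\end{proof}

\begin{lem}\label{shift}
Let $\Bbbk$ have finite weak global dimension $w$, let $X$ be a $Q$-module, and let $c\geqslant0$. There is a $Q$-module $Y$ with $\Bbbk$-flat values such that $\mathrm H^i\Hom_Q(T,Y)\cong\mathrm H^{i+c}\Hom_Q(T,X)$ for all $i\in\mathbb Z$ and all test complexes $T$.
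\end{lem}

\begin{proof}
A short exact sequence $0\to N'\to N\to N''\to0$ with $N\in\EE$ gives $\mathrm H^i\Hom_Q(T,N'')\cong\mathrm H^{i+1}\Hom_Q(T,N')$. Projective $Q$-modules have projective values, so a $w$th syzygy $\Omega^wX$ has flat values.

For a $Q$-module $N$, let $\mho N$ be the cokernel of the unit $N\to\prod_qG_q(N(q))$. The unit is objectwise split monic, and the product is objectwise finite by (S2). So $\mho N$ has flat values if $N$ does. Take $Y=\mho^{w+c}\,\Omega^wX$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
In both lists, (i) implies (ii) and (iii) by Remark~\ref{easy}.

Suppose that $X$ satisfies (ii). By Lemma~\ref{shift} with $c=m-1$, we may assume that $A=\Bbbk$, that $m=1$, and that $X$ has flat values. Fix $q$ and resolve $S\langle q\rangle$ by finitely generated projective modules $P_j$, with $P_0=Q(q,-)$. The $\Bbbk$-modules $E^j=\Hom_Q(P_j,X)$ are flat. Since $\HH^i_{[q]}(X)=0$ for $1\leqslant i\leqslant n$, the sequence
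\[
0\longrightarrow X(q)/\HH^0_{[q]}(X)\longrightarrow E^1\longrightarrow\cdots\longrightarrow E^{n+1}
\]
is exact. The cokernel of the last map has flat dimension at most $n+1$, so $X(q)/\HH^0_{[q]}(X)$ is flat. Hence $\HH^0_{[q]}(X)$ is pure in $X(q)$, and $X$ is exact by Lemma~\ref{socle}.

If $X$ satisfies (iii), then $X^+$ satisfies (ii) over $Q^{\mathrm{op}}$, because $\HH^i(X^+)\cong\HH_i(X)^+$. So $X$ is exact by Lemma~\ref{test}(c).

For a morphism $\varphi$, use the long exact sequences of \eqref{fibre}. Condition (ii) says that $\HH^i(Z_\varphi)=0$ for $m<i\leqslant m+n$. Condition (iii) says that $\HH_i(Z_\varphi)=0$ for $m\leqslant i<m+n$. In either case $Z_\varphi$ is exact by the first part, so $\varphi$ is a weak equivalence.
\end{proof}

\begin{cor}\label{regular}
If $\Bbbk$ is noetherian and regular, then condition \textup{(ii)} of Theorem~D holds.
\end{cor}

\begin{proof}
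Suppose that $\HH^{>0}(X)=0$ or $\HH_{>0}(X)=0$, and let $\mm$ be a maximal ideal of $\Bbbk$. Then $Q_\mm$ is a shape over $\Bbbk_\mm$, which has finite global dimension. By Lemma~\ref{test}(a), $\Ext$ and $\Tor$ out of lattices commute with localization. Theorem~B shows that $X_\mm$ is exact, so $\Ext^1_Q(L,X)_\mm=0$ for every lattice $L$. Thus $X$ is exact. Only vanishing in large degrees was used, so the argument applies to $Z_\varphi$ as well. The converses are in Remark~\ref{easy}.
\end{proof}

\section{Shapes over Regular Rings}\label{sec:regular}

We identify a category having one object with its endomorphism algebra. Regular sequences are understood to generate proper ideals.

\begin{thm}\label{clifford}
Let $\Bbbk$ be noetherian with a regular sequence $u_1,\dots,u_d$, where $d\geqslant2$. There are a shape $\Lambda$ with one object and a $\Lambda$-lattice $X$ such that
\[
\HH^i(X)=0\ \text{ for }1\leqslant i\leqslant d-2\qquad\text{and}\qquad\HH^{d-1}(X)\neq0.
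\]
\end{thm}

\begin{proof}
Let $r\in\{d,d+1\}$ be even, and put $u_{d+1}=0$. Let $V$ be free on $e_1,\dots,e_r$, and define the linear form $u$ on $V$ by $u(e_i)=u_i$. Consider the Clifford algebra
\[
\Gamma=\mathrm T(V)\big/\big(v^2-u(v)^2\mid v\in V\big)=\Gamma_0\oplus\Gamma_1.
\]
It is $\mathbb Z/2$-graded and $\Bbbk$-free on the ordered monomials $e_J$, where $J\subseteq\{1,\dots,r\}$. The form $u$ extends to an algebra homomorphism $\varepsilon\colon\Gamma\to\Bbbk$. Set $\Lambda=\Gamma_0$ and $\rr=\Lambda\cap\Ker\varepsilon$. Conditions (S1) and (S2) are clear.

For (S3), let $t\colon\Lambda\to\Bbbk$ take the coefficient of $e_1\cdots e_r$. For the length filtration, the associated graded algebra of $\Gamma$ is the exterior algebra. So $t(e_Je_{J'})=0$ when $|J|+|J'|\leqslant r$, unless $J'$ is the complement of $J$, in which case the value is $\pm1$. Hence the pairing $t(ab)$ on $\Lambda$ is perfect, and its Nakayama automorphism gives a Serre functor.

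For (S4) we must show that $\rr$ is nilpotent. The pair $(\Lambda,\rr)$ arises by base change from the polynomial ring $\mathbb Z[u_1,\dots,u_d]$, so it suffices to check this over the fraction field of that ring. There $V=\Bbbk e\oplus W$ with $u(e)=1$ and $W=\Ker u$. The relations read $e^2=1$, $w^2=0$, and $ew=-we$ for $w\in W$. So $W$ generates a nilpotent ideal with quotient $\Bbbk\oplus\Bbbk e$, and $\rr$ is the even part of this ideal.

Now let $X=\Gamma_1^*$, the dual of the right $\Lambda$-module $\Gamma_1$. The element $\sigma=\varepsilon|_{\Gamma_1}$ of $X$ is annihilated by $\rr$. Resolve the stalk by finitely generated free $\Lambda$-modules $M_j$ with $M_0=\Lambda$. We obtain a complex of free $\Bbbk$-modules, starting in degree $-1$,
\[
D\colon\quad 0\longrightarrow\Bbbk\xrightarrow{\ \sigma\ }X\longrightarrow\Hom_\Lambda(M_1,X)\longrightarrow\Hom_\Lambda(M_2,X)\longrightarrow\cdots,
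\]
with $\mathrm H^j(D)=\HH^j(X)$ for $j>0$. After inverting $u_i$, the element $e_i$ is a unit, so $\Gamma_1=e_i\Lambda$. This identifies $X$ with $\Lambda^*$ and $\sigma$ with $u_i\varepsilon$. As $\HH^0(\Lambda^*)=\Bbbk\varepsilon$ and $\HH^{>0}(\Lambda^*)=0$, the complex $D[u_i^{-1}]$ is acyclic.

Let $I=(u_1,\dots,u_d)$ and $\check C=\bigotimes_{i=1}^d(\Bbbk\to\Bbbk[u_i^{-1}])$. By the above, $\check C\otimes D\to D$ is a quasi-isomorphism. Since the sequence is regular, the only cohomology of $\check C$ is the nonzero $I$-power torsion module $H=\mathrm H^d_I(\Bbbk)$, in degree $d$. As $\check C$ is bounded and $D$ has flat terms,
\[
\mathrm H^j(D)\cong\mathrm H^{j-d}(H\otimes D).
\]
This vanishes for $j<d-1$. For $j=d-1$ it is the kernel of $H\otimes\sigma$. The coordinates $\varepsilon(e_J)$ of $\sigma$ lie in $I$, so that kernel contains $(0:_HI)\ne0$.
\end{proof}

Morphisms need one more degree. To see this, we enlarge the shape.

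\begin{con}\label{triv}
Let $C$ have finitely many objects and satisfy (S1) and (S4). Its trivial extension $Q=C\ltimes C^*$ has $Q(p,q)=C(p,q)\oplus C(q,p)^*$, where the second summands form an ideal of square zero. It is a shape, with $\mathbb S=\id$ and pseudo-radical $\rr\oplus C^*$.

Let $B$ be a full subcategory of $C$. Restriction $\Mod Q\to\Mod B$ is exact, so its right adjoint $J$ preserves injectives. The derived functors of $J$ are
\begin{equation}\label{RJ}
(\mathrm R^jJ\,X)(q)=\Ext^j_B\big(Q(q,-)|_B,\,X\big),
\end{equation}
and there is a Grothendieck spectral sequence
\begin{equation}\label{ss}
\HH^i_{[q]}(\mathrm R^jJ\,X)\ \Longrightarrow\ \Ext_B^{i+j}\big(S\langle q\rangle|_B,\,X\big).
\end{equation}
Here $S\langle q\rangle|_B$ is a stalk of $B$ if $q\in B$, and zero otherwise.
\end{con}

\begin{prp}\label{morphism}
Let $n\geqslant0$, let $\Lambda$ be a shape with one object which is free over $\Bbbk$, and let $X_0$ be a $\Lambda$-module with $\HH^i(X_0)=0$ for $1\leqslant i\leqslant n$ and $\HH^{n+1}(X_0)\ne0$. Over some shape there is a morphism $\varphi$ such that $\HH^i(\varphi)$ is bijective for $1\leqslant i\leqslant n+1$, but not for $i=n+2$.
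\end{prp}

\begin{proof}
Put $N=n+1$. Let $(M_\bullet,\partial)$ be a resolution of the stalk of $\Lambda$ by finitely generated free modules, with $M_0=\Lambda$. Define a category $C$ with objects $0,\dots,N$ as follows. It is generated by the $\Bbbk$-modules $M_j$ of morphisms $j\to0$, where $1\in M_0$ is the identity, and by arrows $\delta_j\colon j-1\to j$. The relations are
\[
\lambda\circ f=\lambda f,\qquad f\circ\delta_j=\partial f,\qquad\delta_{j+1}\circ\delta_j=0\qquad(\lambda\in\Lambda,\ f\in M_j).
\]
The overlaps $\lambda\lambda'f$, $\lambda f\delta$, $f\delta\delta$, and $\delta\delta\delta$ resolve, because $M_\bullet$ is a complex of $\Lambda$-modules. By the diamond lemma \cite{Berg}, the total morphism module of $C$ is the direct sum of the $M_j$, the $\delta_1M_j\cong M_j$, the $\Bbbk\,\id_j$ for $j\geqslant1$, and the $\Bbbk\delta_j$ for $j\geqslant2$. So (S1) holds. The ideal generated by $\rr\subset\Lambda$, the $\delta_j$, and the $M_j$ with $j\geqslant1$ satisfies (S4). Indeed, a long nonzero product of these generators passes through $0$ many times, and each return to $0$ contributes a factor in $\rr=\partial M_1$.

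Apply Construction~\ref{triv} with $B=\{0\}=\Lambda$. The right $\Lambda$-module $C(0,j)$ is $\Lambda$ for $j\leqslant1$ and zero otherwise. Since $\Lambda^*$ is projective, so is each $Q(j,0)=M_j\oplus C(0,j)^*$. By \eqref{RJ} and \eqref{ss}, the module $X=JX_0$ has
\[
\HH^i_{[0]}(X)=\HH^i(X_0)\qquad\text{and}\qquad\HH^i_{[q]}(X)=0\ \text{ for }q\ne0\qquad(i\geqslant0).
\]
Let $Z\subseteq X$ be the submodule annihilated by the pseudo-radical. It is concentrated at the object $0$, and $\HH^0(Z)=\HH^0(X)$.

We claim that $\HH^N(Z)\to\HH^N(X)$ is zero. The arrows $\delta_j$ give a complex of projectives $P=\big(Q(N,-)\to\cdots\to Q(0,-)\big)$, augmented over $S\langle0\rangle$. A comparison map from $P$ to a projective resolution of $S\langle 0\rangle$ induces a natural transformation
\[
\gamma\colon\HH^N_{[0]}(-)\longrightarrow\mathrm H^N\Hom_Q(P,-).
\]
The complex $P(0)$ is the direct sum of $M_{\leqslant N}$ and the contractible complex $\Lambda^*\xrightarrow{\cong}\Lambda^*$. So it is the beginning of a projective resolution of the stalk of $\Lambda$. Since $\Hom_Q(P,X)=\Hom_\Lambda(P(0),X_0)$, the map $\gamma_X$ is injective. The target of $\gamma_Z$ is zero because $Z(N)=0$. Naturality of $\gamma$ proves the claim.

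Choose a projective module $P'$ mapping onto $X$, and form
\[
0\longrightarrow Y\xrightarrow{\ \varphi\ }Z\oplus P'\longrightarrow X\longrightarrow0.
\]
The map $\HH^i(Z\oplus P')\to\HH^i(X)$ is surjective for $0\leqslant i\leqslant n$ and zero for $1\leqslant i\leqslant n+1$. Hence $\HH^i(\varphi)$ is bijective for $1\leqslant i\leqslant n+1$, while $\Ker\HH^{n+2}(\varphi)\cong\HH^{n+1}(X)\ne0$.
\end{proof}

\section{Shapes over Singular Rings}\label{sec:singular}

The aim of this section is the following result. Its proof, and those of Theorems~C and~D, are given at the end.

\begin{thm}\label{singular}
Let $\Bbbk$ be noetherian and not regular. There is a shape $Q$ over $\Bbbk$, with five objects, that has the following properties.
\begin{itemize}
\item[(a)] For every $n$, some $Q$-module has $\HH^i=0$ for $1\leqslant i\leqslant n$ but not for all $i>0$.
\item[(b)] Some $Q$-module has $\HH^{>0}=0$ and $\HH_1\ne0$.
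\end{itemize}
\end{thm}

Fix a maximal ideal $\mm$ with $\Bbbk_\mm$ singular. Let $s$ be an indeterminate and put $R=\Bbbk[s]_{\mm[s]}$. This is a flat local $\Bbbk_\mm$-algebra with maximal ideal $\mm R$. The elements $s$ and $1-s^j$, for $j\ne0$, are units of $R$.

A \emph{periodic complex} is a $\mathbb Z/2$-graded module with an odd differential. Tensor products and Hom complexes follow the Koszul sign rule, and superscripts are read modulo $2$. If $L$ has projective terms, then $\Ext^*(L,W)$, taken in periodic complexes, is the cohomology of
\begin{equation}\label{perext}
\Hom(L,W)^0\longrightarrow\Hom(L,W)^1\longrightarrow\Hom(L,W)^2\longrightarrow\cdots.
\end{equation}
Indeed, this complex is an exact functor of $W$, its $\mathrm H^0$ consists of the chain maps, and its higher cohomology vanishes for contractible $W$.

\begin{lem}\label{koszul}
There are a periodic complex $L$ of finitely generated free $\Bbbk$-modules, an acyclic periodic complex $Z$ of $R$-modules, and a bounded complex $D=(D_b\to\cdots\to D_0)$ of $R$-modules with $\mathrm H_0(D)\neq0$, such that $\Hom_\Bbbk(L,Z)=Z\otimes L^*$ is isomorphic to $D$ with its grading reduced modulo $2$.
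\end{lem}

\begin{proof}
Choose $x_1,\dots,x_r\in\mm$ which minimally generate $\mm\Bbbk_\mm$. Let $K$ be their Koszul algebra over $\Bbbk$, with $\partial e_i=x_i$. As $\Bbbk_\mm$ is singular, some cycle $\zeta=\sum a_ie_i$ is nonzero in $\mathrm H_1(K)_\mm$. Minimality gives $a_i\in\mm$.

In the $R/\mm R$-vector space $\mathrm H_1(R\otimes K)$, choose a complement of the line spanned by $\zeta$. Let $\bar K$ be the quotient of $R\otimes K$ by all elements of degree at least $2$ and all $1$-cycles whose class lies in that complement. This is a differential graded algebra in degrees $0$ and $1$, with $\mathrm H_0(\bar K)=R/\mm R$ and $\mathrm H_1(\bar K)=(R/\mm R)\zeta$. Hence $Z=(\bar K,\partial+\zeta)$ is an acyclic periodic complex. Define $L$ by $L^*=(K,\partial-\zeta)$.

Let $D=\bar K\otimes K$. It is a graded commutative differential graded algebra with $\mathrm H_0(D)=R/\mm R$. The elements $\xi_i=1\otimes e_i-e_i\otimes1$ are cycles of square zero, and
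\[
Z\otimes L^*=(D,\partial-\xi),\qquad\text{where }\xi=\textstyle\sum_i a_i\xi_i.
\]
Choose $c_i\in D_1$ with $\partial c_i=a_i$, and set $h=\prod_i(1+c_i\xi_i)$. This is an even unit. From $\partial(1+c_i\xi_i)=a_i\xi_i(1+c_i\xi_i)$ we get $\partial h=\xi h$. So multiplication by $h$ is an isomorphism $(D,\partial)\to(D,\partial-\xi)$.
\end{proof}

\begin{con}\label{B}
A \emph{periodic bicomplex} is a $\mathbb Z/2$-graded $\Bbbk$-module with two anticommuting odd differentials $t_1,t_2$. We regard $L$ and $L^*$ as periodic bicomplexes with $t_2=0$. Define functors from periodic bicomplexes to periodic complexes by
\[
\Psi(N)=(\Ker t_2,\,t_1)\oplus(\Ker t_1,\,t_2),\qquad\Phi(N)=\Psi(N\otimes L^*)\otimes L.
\]
The left adjoint of $\Psi$ is $W\mapsto(W,\partial,0)\oplus(W,0,\partial)$. Hence $\Phi$ has a left adjoint $\Phi'$ which preserves objects that are finitely generated free over $\Bbbk$.

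Periodic complexes and periodic bicomplexes are the modules over categories $B_1$ and $B_2$, each with two objects. Both satisfy (S1) and (S4), with $\rr$ generated by the differentials. Glue them into a category $B$ by setting
\[
B(p,q)=\Phi'\big(B_1(p,-)\big)(q),\qquad B(q,p)=0\qquad(p\in B_1,\ q\in B_2).
\]
Then $B$ satisfies (S1) and (S4). A $B$-module is a triple $N=(N_1,N_2,\mu)$ consisting of a periodic complex, a periodic bicomplex, and a chain map $\mu\colon N_1\to\Phi(N_2)$.

The identity $\iota\in L\otimes L^*$ is annihilated by $t_1$ and $t_2$. So we may define a $B$-lattice
\[
Y=(L,L,\mu),\qquad\mu(l)=(\iota,\iota)\otimes l.
\]
\end{con}

\begin{prp}\label{finite}
For every $n$ there is a $B$-module $X$ with the following properties.
\begin{itemize}
\item[(a)] $\Ext_B^{>0}(N,X)=0$ if $N$ is a stalk or one of the modules $B(-,q)^*$.
\item[(b)] The set of $i>0$ with $\Ext^i_B(Y,X)\neq0$ is finite and nonempty, and all its elements exceed $n$.
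\end{itemize}
\end{prp}

\begin{proof}
\emph{Step 1: two adjunctions.} For a periodic complex $W$ of $R$-modules, let $\widetilde W$ consist of the pairs $(w,w')$ of elements of $W$, with the parity of the second entry reversed. Make it a periodic bicomplex by
\[
t_1(w,w')=(\partial w-sw',\,-\partial w'),\qquad t_2(w,w')=(w',0).
\]
The morphisms $N_2\to\widetilde W$ are exactly the maps $(f,ft_2)$, where $f\colon(R\otimes N_2,\,t_1+st_2)\to W$ is an $R$-linear chain map. The kernel of $t_2$ consists of the pairs $(w,0)$, and that of $t_1$ of the pairs $(w,s^{-1}\partial w)$. Thus $\Psi\widetilde W\cong W\oplus W^{(s)}$, where $W^{(s)}=(W,s^{-1}\partial)$. There is an evident isomorphism $\widetilde W\otimes L^*\cong(W\otimes L^*)^\sim$, so
\begin{equation}\label{Phi}
\Phi\widetilde W\cong\big((W\otimes L^*)\oplus(W\otimes L^*)^{(s)}\big)\otimes L.
\end{equation}
It follows that the functors
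\[
\Theta_1W=(W,0,0),\qquad\Theta_2W=(\Phi\widetilde W,\widetilde W,\id)
\]
are exact. They are right adjoint to the exact functors $\rho_1N=R\otimes N_1$ and $\rho_2N=(R\otimes N_2,\,t_1+st_2)$. For a $B$-lattice $N$, \eqref{perext} therefore gives
\begin{equation}\label{adj}
\Ext^i_B(N,\Theta_cW)\cong\mathrm H^i\Hom_R(\rho_cN,W)\qquad(i>0,\ c=1,2).
\end{equation}

\emph{Step 2: the module $X$.} Put $V=Z\otimes L^*$, and identify it with $\bigoplus_pD_p$ by Lemma~\ref{koszul}. Fix an even integer $e>n+b$. The formula
\[
\beta(y,y')=y-s^{e-p}y'\qquad(y\in V,\ y'\in D_p)
\]
defines a chain map $\beta\colon V\oplus V^{(s)}\to V$. Let $\alpha\colon\Phi\widetilde Z\to Z$ be $\beta\otimes L$ followed by evaluation $V\otimes L\to Z$. Set $X=(\Sigma^{-1}\operatorname{Cone}\alpha,\ \widetilde Z,\ \mathrm{pr})$, where $\mathrm{pr}$ is the projection onto $\Phi\widetilde Z$. There is an exact sequence
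\begin{equation}\label{X}
0\longrightarrow\Theta_1(\Sigma^{-1}Z)\longrightarrow X\longrightarrow\Theta_2Z\longrightarrow0.
\end{equation}

\emph{Step 3: proof of \textup{(a)}.} By \eqref{adj} and \eqref{X}, it suffices that both complexes $\Hom_R(\rho_cN,Z)$ be acyclic. If $N$ is a stalk, each is zero or a shift of $Z$.

If $N=B(-,q)^*$, we show that both $\rho_cN$ are contractible. For $q\in B_1$ we have $N=(E,0,0)$ with $E$ contractible. For $q\in B_2$ we have $N=(\Phi E,E,\id)$, where $E$ is free of rank one over the exterior algebra on $t_1,t_2$. Then $\rho_2N$ is contractible. Moreover $E\otimes L^*$ is free over that exterior algebra on $1\otimes L^*$. So $\Psi(E\otimes L^*)$ is contractible, and hence so is $\Phi E$.

\emph{Step 4: proof of \textup{(b)}.} We have $\rho_1Y=\rho_2Y=R\otimes L$. So $\Ext_B^*(Y,\Theta_cW)$ is the universal $\delta$-functor of $W$ computed by \eqref{perext}. Passing to first components gives a morphism of $\delta$-functors
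\[
\nu^i\colon\Ext^i_B(Y,\Theta_2W)\longrightarrow\Ext^i(L,\Phi\widetilde W).
\]
In terms of \eqref{Phi}, it is given on a cocycle $f\in W\otimes L^*$ by
\[
\nu^i(f)=\big(l\mapsto(f,s^{-i}f)\otimes l\big).
\]
Indeed, this is true for $i=0$ by the definition of $\mu$. The formula is a natural chain map between the complexes \eqref{perext}, so it defines a morphism of $\delta$-functors. By universality the two morphisms agree.

The connecting map $\Ext^i_B(Y,\Theta_2Z)\to\Ext^{i+1}_B(Y,\Theta_1\Sigma^{-1}Z)=\mathrm H^i(V)$ of \eqref{X} can be computed on first components. So it is $\pm\alpha_*\nu^i$, which sends $f$ to $\pm\beta(f,s^{-i}f)$. Write $g_i$ for the endomorphism of $\mathrm H^i(V)=\bigoplus_{p\equiv i\,(2)}\mathrm H_p(D)$ given by
\[
g_i=1-s^{e-p-i}\quad\text{on }\mathrm H_p(D).
\]
We obtain exact sequences
\[
0\longrightarrow\Cok g_{i-1}\longrightarrow\Ext^i_B(Y,X)\longrightarrow\Ker g_i\longrightarrow0\qquad(i>0).
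\]
The map $g_i$ is bijective unless $e-b\leqslant i\leqslant e$, and $g_e$ annihilates $\mathrm H_0(D)\ne0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
Let $C$ be obtained from $B$ by adjoining an object $\omega$, with $C(\omega,\omega)=\Bbbk$, $C(\omega,-)|_B=Y$, and no nonzero morphisms from $B$ to $\omega$. It satisfies (S1) and (S4). Let $Q=C\ltimes C^*$ and $J$ be as in Construction~\ref{triv}. Then
\[
Q(q,-)|_B=B(q,-)\oplus B(-,q)^*\quad(q\in B),\qquad Q(\omega,-)|_B=Y.
\]
Take $X$ as in Proposition~\ref{finite}. By \eqref{RJ}, for $j>0$ the module $\mathrm R^jJ\,X$ is concentrated at $\omega$, with value $\Ext_B^j(Y,X)$. Let $j_0$ and $j_1$ be the least and greatest $j>0$ for which it is nonzero. The abutment of \eqref{ss} vanishes in positive degrees.

(a): The spectral sequence gives $\HH^i(JX)=0$ for $1\leqslant i\leqslant j_0$, and $j_0>n$. It also gives $\HH^{j_0+1}(JX)\cong\HH^0(\mathrm R^{j_0}J\,X)$, which is nonzero by \eqref{nak}.

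(b): Let $X'$ be the module of $j_1$-cocycles in an injective resolution of $X$, and put $W=JX'$. Dimension shifting shows that $\mathrm R^jJ\,X'=0$ and $\Ext^j_B(S\langle q\rangle|_B,X')=0$ for $j>0$. So $\HH^{>0}(W)=0$ by \eqref{ss}. As $J$ is left exact, $W$ maps onto $\mathrm R^{j_1}J\,X$. The latter is nonzero and concentrated at $\omega$, so $\HH_0^{[\omega]}(W)\ne0$ by \eqref{nak}. On the other hand, $\HH^0_{[\omega]}(W)=0$ because $S\langle\omega\rangle|_B=0$.

Consider the unit $W\to G=\bigoplus_{q\in B}G_q(W(q))$. Its kernel is concentrated at $\omega$ and has $\HH^0_{[\omega]}=0$, so it vanishes by \eqref{nak}. Since $G$ is exact, $\HH^{>0}(G/W)=0$. Since $\mathbb S=\id$, we have $G_q\cong F_q$ and hence $\HH_0^{[\omega]}(G)=0$. Therefore $\HH_1^{[\omega]}(G/W)$ maps onto $\HH_0^{[\omega]}(W)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Theorem~B gives (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv). Remark~\ref{easy} gives (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v). Suppose that (i) fails; we show that (iii) and (v) fail with $A=\Bbbk$.

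If $\Bbbk$ is regular, then it has a prime ideal of height at least $n+2$, and hence a regular sequence of length $n+2$. Theorem~\ref{clifford} refutes (iii), and Proposition~\ref{morphism} then refutes (v). If $\Bbbk$ is not regular, apply Theorem~\ref{singular}(a) with $n+1$ in place of $n$. The resulting module $X$ refutes (iii), and the morphism $X\to0$ refutes (v).
\end{proof}

\begin{proof}[Proof of Theorem~D]
The implication (i)$\Rightarrow$(ii) is Corollary~\ref{regular}, and (ii)$\Rightarrow$(iii) is immediate. Theorem~\ref{singular}(b) gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berg} G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978).

\bibitem{DSS} I. Dell'Ambrogio, G. Stevenson, and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017).

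\bibitem{DLLM} Z. Di, L. Li, L. Liang, and Y. Ma, \emph{Flat models for Q-shaped derived categories via PGF objects}, arXiv:2607.29074.

\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem{Gil} J. Gillespie, \emph{Hereditary abelian model categories}, Bull. Lond. Math. Soc. \textbf{48} (2016).

\bibitem{HJ} H. Holm and P. J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. Lond. Math. Soc. (2) \textbf{106} (2022); arXiv:2101.06176.

\bibitem{HJ2} H. Holm and P. J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring -- compact and perfect objects}, arXiv:2208.13282.

\bibitem{Hovey} M. Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002).

\bibitem{Jasso} G. Jasso, \emph{$Q$-shaped derived categories as derived categories of differential graded bimodules}, arXiv:2501.08255.

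\bibitem{JS} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004).

\bibitem{Kuz} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008).

\bibitem{Rim} D.~S. Rim, \emph{Modules over finite groups}, Ann. of Math. (2) \textbf{69} (1959).

\bibitem{SS} M. Saor\'{\i}n and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011).

\bibitem{Schulz} R. Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra \textbf{101} (1986).

\bibitem{SV} A. Slaftsos and J. Vit\'oria, \emph{Relative $Q$-shaped homological algebra}, arXiv:2602.22986.

\end{thebibliography}

\end{document}
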